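\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=22mm, bottom=22mm, left=25mm, right=25mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title{{\bf Minimal mixing homeomorphisms without asymptotic pairs of measures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang and Zhou showed that a minimal system is topologically mixing if the asymptotic pairs of the induced map on probability measures are dense, and left the converse open. We disprove the converse. There is a strictly ergodic, topologically mixing, real-analytic diffeomorphism of the four-dimensional torus under which no two distinct probability measures are asymptotic.

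Moreover, every minimal linear flow on a torus of dimension at least two has a continuous reparametrization whose time-one map is strictly ergodic, topologically mixing, and rigid with respect to every Borel probability measure, invariant or not.
\end{abstract}

\section{Introduction}
By a \emph{system} $(X,T)$ we mean a homeomorphism $T$ of a compact metric space $(X,\rho)$. Two points $x,y\in X$ form an \emph{asymptotic pair} if $\rho(T^nx,T^ny)\to0$ as $n\to+\infty$. The system is \emph{topologically mixing} if for all nonempty open sets $U,V$ we have $T^nU\cap V\neq\emptyset$ for all large $n$. The Borel probability measures on $X$ form a compact metrizable space $M(X)$ in the weak* topology, and $T$ induces a system $(M(X),T_*)$ by $T_*\mu=\mu\circ T^{-1}$.

\subsection{Main results}

Several dynamical properties can be read from asymptotic pairs. Blanchard, Host and Ruette \cite{BHR} proved that a system with positive entropy has asymptotic pairs of distinct points, and that every entropy pair is a limit of asymptotic pairs. Downarowicz and Lacroix \cite{DL} proved that the systems with zero entropy are exactly the factors of systems without such pairs. Recently Zhang and Zhou \cite{ZZ} proved that a minimal system whose asymptotic pairs are dense in $X\times X$ is topologically mixing. It follows that minimal systems with uniformly positive entropy are topologically mixing, which answered a question of Glasner and Weiss.

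Mixing does not in turn produce asymptotic pairs of points. Boro\'nski, Kupka and Oprocha \cite{BKO} constructed mixing systems with a fixed point in which no two distinct points are asymptotic. A minimal example is the time-one map of the horocycle flow of a compact hyperbolic surface, for which every pair is recurrent by Ratner's theorem \cite{Rat}.

These two notions come closer when points are replaced by measures. Bauer and Sigmund \cite{BS} showed that $(M(X),T_*)$ is topologically mixing whenever $(X,T)$ is. If $T$ has a mixing invariant measure $m$ of full support, as the horocycle map does, then $T_*^n\mu\to m$ for all $\mu\ll m$, so the asymptotic pairs of $T_*$ are dense in $M(X)\times M(X)$. In the other direction, Zhang and Zhou observed that for a minimal system this density implies topological mixing. The problem left open in their closing questions \cite[Section 7]{ZZ} is whether it characterizes mixing:
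\begin{quote}
If $(X,T)$ is minimal and topologically mixing, are the asymptotic pairs of $T_*$ dense in $M(X)\times M(X)$?
\end{quote}
The analogous statement for the space of nonempty closed subsets is true. Indeed, the closed sets with nonempty interior are dense there, and their images under a mixing map converge to $X$.

Minimal topologically mixing systems without mixing measures are known, for instance from Lehrer's theorem on mixing models \cite{Leh}. This does not decide the problem, because $M(X)$ contains measures that are singular to every invariant measure. Our answer is negative, even for analytic maps. Recall that a system is \emph{strictly ergodic} if it is minimal and has only one invariant probability measure.

\begin{theorem}\label{t:main}
For every $d\ge4$ there is a strictly ergodic, topologically mixing, real-analytic diffeomorphism $T$ of $\T^d$ such that no two distinct measures in $M(\T^d)$ form an asymptotic pair for $T_*$.
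\end{theorem}

The maps we construct have a stronger property. Call $(X,T)$ \emph{universally rigid} if for every $\mu\in M(X)$ there are integers $n_k\to+\infty$ with
\[
\int_X\rho(T^{n_k}x,x)\,d\mu(x)\longrightarrow0.
\]
The diffeomorphisms in Theorem \ref{t:main} are universally rigid. They are time-one maps of reparametrized linear flows. If only continuity is required, any minimal linear flow on a torus of dimension at least two can be used.

\begin{theorem}\label{t:cont}
Let $d\ge2$, let $\omega\in\R^d$ have rationally independent coordinates, and let $\epsilon>0$. There is a continuous function $f:\T^d\to(0,\infty)$ with $|f-1|<\epsilon$ such that the time-one map of the flow with velocity $\omega/f$ is strictly ergodic, topologically mixing and universally rigid.
\end{theorem}

The circle has no mixing homeomorphism, so the following consequence is optimal for the dimension of a closed manifold.

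\begin{corollary}\label{c:T2}
There is a minimal, topologically mixing homeomorphism $T$ of $\T^2$ such that every point of every finite power of $(M(\T^2),T_*)$ is positively recurrent.
\end{corollary}

The sequence $(n_k)$ has to depend on $\mu$. Glasner and Maon \cite{GM} showed that in a nontrivial minimal mixing system no sequence $T^{n_k}$ with $n_k\to+\infty$ converges pointwise to the identity. Theorem \ref{t:cont} shows that no single measure detects this obstruction. We do not know whether Theorem \ref{t:main} holds for $d=2$ or $d=3$.

\subsection{Main ideas}

A reparametrized linear flow is topologically mixing if at every large time some points are far ahead of the linear flow and others are far behind it. We write $f=1+\sum_jf_j$, where $f_j$ is a trigonometric polynomial that creates such delays during its own interval of times, and we let these intervals cover a half-line. To make the sum analytic, consecutive terms oscillate in different coordinates. This part follows Fayad's construction of analytic mixing reparametrizations \cite{Fay}, which uses an idea of Yoccoz \cite{Yoc}.

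In the $j$th interval we select an integer $n_j$ at which the linear flow almost returns to the identity and all terms other than $f_j$ have almost no effect. So only $f_j$ can prevent a point from returning at time $n_j$, and mixing requires that it does so somewhere.

The additional step is to control where this happens. We form groups of $k$ consecutive terms, for $k=1,2,\dots$, and multiply the terms of a group by cutoff functions concentrated on $k$ disjoint sets. The cutoffs depend on a character that varies much more slowly along the flow than any term of the group, so they do not spoil the other estimates. Each point then returns at all but at most one of the $k$ selected times. Any probability measure gives mass at most $1/k$ to one of the $k$ sets, and universal rigidity follows.

\section{Preliminaries}
We write $\N=\{1,2,\dots\}$, $\T^d=\R^d/\Z^d$ and $\T=\T^1$. For $x\in\R^d$, let $|x|$ be the maximum norm, $|x|_1$ the $\ell^1$-norm, and $\|x\|=\min_{p\in\Z^d}|x-p|$. The torus carries the metric $\rho(x,y)=\|x-y\|$ and the Haar probability measure $dx$. For $v\in\Z^d$ and $x\in\T^d$, the product $v\cdot x$ is a well-defined point of $\T$. We put
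\[
\widehat h(v)=\int_{\T^d}h(x)e^{-2\pi\mathrm i\,v\cdot x}\,dx,
\]
and call $v$ a \emph{frequency} of $h$ if $\widehat h(v)\neq0$.

\subsection{Universal rigidity}

We first record why universal rigidity rules out asymptotic pairs of measures, and how it will be verified.

\begin{lemma}\label{l:rec}
Let $(X,T)$ be universally rigid and let $\mu_1,\dots,\mu_p\in M(X)$. Then there are integers $n_k\to+\infty$ such that $T_*^{n_k}\mu_i\to\mu_i$ for $1\le i\le p$. In particular, no two distinct measures form an asymptotic pair for $T_*$.
\end{lemma}

\begin{proof}
Take the sequence $(n_k)$ given by the definition for $\mu=\frac1p\sum_i\mu_i$. Every $h\in C(X)$ is bounded and uniformly continuous, so
\[
\left|\int h\circ T^{n_k}\,d\mu_i-\int h\,d\mu_i\right|\le p\int|h\circ T^{n_k}-h|\,d\mu\longrightarrow0.
\]
If $\mu_1\neq\mu_2$, the distance between $T_*^{n_k}\mu_1$ and $T_*^{n_k}\mu_2$ therefore has a positive limit.
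\end{proof}

\begin{lemma}\label{l:disjoint}
Let $(X,T)$ be a system and let $\delta_k\to0$. Suppose that for each $k\ge1$ there are integers $n_{k,1},\dots,n_{k,k}\ge k$ and pairwise disjoint Borel sets $E_{k,1},\dots,E_{k,k}$ such that
\[
\rho(T^{n_{k,i}}x,x)\le\delta_k\quad\text{for all }x\notin E_{k,i},\ 1\le i\le k.
\]
Then $(X,T)$ is universally rigid.
\end{lemma}

\begin{proof}
Given $\mu\in M(X)$ and $k$, choose $i$ with $\mu(E_{k,i})\le1/k$. Then $\int\rho(T^{n_{k,i}}x,x)\,d\mu(x)\le\delta_k+\operatorname{diam}(X)/k$.
\end{proof}

\subsection{Reparametrized linear flows}\label{s:flows}

Throughout this subsection, $\omega\in\R^d$ has rationally independent coordinates. The linear flow $x\mapsto x+s\omega$ on $\T^d$ is then minimal and uniquely ergodic. Let $f:\T^d\to\R$ be continuous, with
\begin{equation}\label{e:f}
\tfrac12\le f\le\tfrac32\quad\text{and}\quad\int_{\T^d}f(x)\,dx=1.
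\end{equation}
Put
\[
S(x,s)=\int_0^sf(x+u\omega)\,du.
\]
For each $x$, the map $S(x,\cdot)$ is a homeomorphism of $\R$ with derivative in $[\frac12,\frac32]$. Since $S(x,u+s)=S(x,u)+S(x+u\omega,s)$, the formula
\begin{equation}\label{e:flow}
\phi_{S(x,s)}(x)=x+s\omega
\end{equation}
defines a continuous flow $(\phi_t)_{t\in\R}$. This is the \emph{flow with velocity $\omega/f$}. We denote its time-one map by $T=\phi_1$. If $f$ is real-analytic, then $T$ is a real-analytic diffeomorphism.

If $S(x,s)=t$, then $|s-t|\le2|S(x,s)-S(x,t)|=2|t-S(x,t)|$. Hence
\begin{equation}\label{e:return}
\rho(\phi_tx,x)\le\|t\omega\|+2|\omega|\,|S(x,t)-t|.
\end{equation}

The next two lemmas are versions of standard stretching and eigenfunction arguments for time changes. We include their proofs.

\begin{lemma}\label{l:mix}
If $\int_{\T^d}|S(x,s)-s|\,dx\to\infty$ as $s\to+\infty$, then $T$ is topologically mixing.
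\end{lemma}

\begin{proof}
Let $U,V$ be nonempty open sets. Choose open balls $U_0\subset U$ and $V_0\subset V$ of a common radius $r$, such that the ball concentric with $V_0$ of radius $2r$ lies in $V$. By minimality of the linear flow, there is $L>0$ such that every orbit segment of that flow of duration $L$ meets both $U_0$ and $V_0$.

Let $t$ be large. Choose $s\in[t,t+L]$ such that translation by $s\omega$ takes the center of $U_0$ into $V_0$. Then $U_0+s\omega\subset V$. The function $S(\cdot,s)-s$ has integral zero by \eqref{e:f}, and its $L^1$-norm is at least $4L$ because $t$ is large. So there are points $y^+,y^-$ with
\[
S(y^+,s)\ge s+2L\quad\text{and}\quad S(y^-,s)\le s-2L.
\]
Choose $u^\pm\in[0,L]$ with $x^\pm=y^\pm+u^\pm\omega\in U_0$. For all $y\in\T^d$ and $u\ge0$, we have
\[
|S(y+u\omega,s)-S(y,s)|=|S(y+s\omega,u)-S(y,u)|\le u
\]
by \eqref{e:f}. Therefore
\[
S(x^-,s)\le s-L\le t\le s+L\le S(x^+,s).
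\]
Since $U_0$ is connected, some $x\in U_0$ satisfies $S(x,s)=t$. Then $\phi_tx=x+s\omega\in V$. Thus $\phi_tU\cap V\neq\emptyset$ for all large real $t$, and in particular for all large integers.
\end{proof}

\begin{lemma}\label{l:erg}
Suppose that there are real numbers $s_k$ such that $\|s_k\omega\|\to0$ and
\[
\int_{\T^d}e^{2\pi\mathrm i\lambda S(x,s_k)}\,dx\longrightarrow0\quad\text{for every }\lambda\in\Z\setminus\{0\}.
\]
Then $T$ is strictly ergodic, with invariant measure $dm=f\,dx$.
\end{lemma}

\begin{proof}
For $h\in C(\T^d)$ and $t=S(x,s)>0$, a change of variable gives
\[
\frac1t\int_0^th(\phi_ux)\,du=\frac{\int_0^s(hf)(x+u\omega)\,du}{\int_0^sf(x+u\omega)\,du}.
\]
As $t\to\infty$, the right side tends to $\int h\,dm$ uniformly in $x$. So $m$ is the unique invariant probability measure of $(\phi_t)$, and this flow is ergodic with respect to $m$.

We show that $T$ is ergodic as well. Let $H$ be the indicator of a Borel set with $H\circ T=H$ everywhere. For $\lambda\in\Z$ put
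\[
F_\lambda(x)=\int_0^1e^{-2\pi\mathrm i\lambda t}H(\phi_tx)\,dt.
\]
Then $F_\lambda(\phi_tx)=e^{2\pi\mathrm i\lambda t}F_\lambda(x)$ for all $x$ and $t$. Hence $|F_\lambda|$ equals a constant $c_\lambda$ almost everywhere. By \eqref{e:flow},
\[
\int_{\T^d}F_\lambda(x+s_k\omega)\overline{F_\lambda(x)}\,dx=c_\lambda^2\int_{\T^d}e^{2\pi\mathrm i\lambda S(x,s_k)}\,dx.
\]
The left side tends to $c_\lambda^2$, by continuity of translation in $L^2$. So $c_\lambda=0$ for $\lambda\neq0$. It follows that $H(\phi_tx)=c_0$ for almost every $(x,t)$. By Fubini's theorem and the invariance of $m$, the function $H$ is constant almost everywhere.

Let $G$ be the set of points that are generic for $m$ under $T$. We have $m(G)=1$. Each $\phi_t$ is a homeomorphism that commutes with $T$ and preserves $m$, so $\phi_tG=G$. If $\nu$ is a $T$-invariant probability measure, then $\int_0^1(\phi_t)_*\nu\,dt$ is invariant under the flow, and hence equals $m$. Evaluating on $G$ gives $\nu(G)=1$, and so $\nu=m$. Finally, $m$ has full support, so the uniquely ergodic map $T$ is minimal.
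\end{proof}

\section{Reparametrize a linear flow}\label{s:construction}

In this section we build the function $f$ from a sequence of small values of $v\cdot\omega$, $v\in\Z^d$. We then prove that the time-one map is topologically mixing and strictly ergodic. The cutoff functions come from the following lemma.

\begin{lemma}\label{l:cutoff}
Let $k,N\in\N$ and let $J\subset\T$ be an arc of length $1/k$. There is a real trigonometric polynomial $B$ on $\T$ of degree less than $N$ such that
\begin{itemize}
\item[(i)] $\int_\T B=1$ and $0\le B\le2k$;
\item[(ii)] $|B'|\le4\pi kN$;
\item[(iii)] $B(\theta)\le4k^2/N$ for $\theta\notin J$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J'$ be the arc of length $1/(2k)$ concentric with $J$. Let $B$ be the convolution of $2k\cdot1_{J'}$ with the Fej\'er kernel
\[
K_N(\theta)=\frac1N\left(\frac{\sin\pi N\theta}{\sin\pi\theta}\right)^2.
\]
This kernel is nonnegative, has integral $1$ and has degree $N-1$, which gives (i). Statement (ii) follows from Bernstein's inequality $\|B'\|_\infty\le2\pi N\|B\|_\infty$. A point outside $J$ is at distance at least $1/(4k)$ from $J'$, and $K_N(\theta)\le1/(4N\|\theta\|^2)$. This gives (iii).
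\end{proof}

\subsection{The construction}\label{s:data}

Fix $\omega\in\R^d$ with rationally independent coordinates, and a number $0<\beta_0\le10^{-3}$.

\begin{definition}\label{d:adm}
A sequence $(v_j,n_j)_{j\ge1}$ in $\Z^d\times\N$ is \emph{admissible} for $(\omega,\beta_0)$ if the numbers $\beta_j=v_j\cdot\omega$ satisfy the following for all $j\ge1$:
\begin{itemize}
\item[(A1)] $0<\beta_j\le n_j^{-5}$ and $n_j\ge1/\beta_{j-1}$;
\item[(A2)] $\|n_j\omega\|\le\beta_{j-1}^3$, and $\|n_j\beta_l\|\le\beta_{j-1}^3$ for $1\le l<j$.
\end{itemize}
\end{definition}

Admissible sequences will be produced in Section \ref{s:final}. For the rest of this section we fix one, and put
\[
A_j=\frac{j\beta_{j-1}}{\beta_j}\quad\text{and}\quad N_j=\lceil j^4\beta_{j-1}n_j\rceil.
\]

\begin{lemma}\label{l:sizes}
For every $j\ge1$,
\begin{itemize}
\item[(i)] $\beta_j\le\beta_{j-1}^5$ and $\beta_{j-1}\le10^{-3j}$;
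\item[(ii)] $jA_j\le1/\beta_j$ and $N_j\le2j^4\beta_{j-1}n_j\le n_j\le1/\beta_j$;
\item[(iii)] $n_j\beta_j\le\beta_{j-1}^4$, and $\|n_j\beta_l\|\le\beta_{j-1}^3$ for all $l\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
By (A1), $\beta_j\le n_j^{-5}\le\beta_{j-1}^5$, and (i) follows by induction. In particular $2j^4\beta_{j-1}\le1$. Together with $\beta_{j-1}n_j\ge1$ and (A1), this gives (ii). For $l\ge j$ we have $0<n_j\beta_l\le n_j\beta_j\le n_j^{-4}\le\beta_{j-1}^4$. Together with (A2), this gives (iii).
\end{proof}

We now divide the indices into groups. Put $p_1=1$ and $p_{k+1}=p_k+k+2$, and let
\[
I_k=\{p_k+2,p_k+3,\dots,p_k+k+1\},\qquad k\ge1.
\]
Thus $I_k$ has $k$ elements, each of them is at least $k$, and $\N$ is the disjoint union of the sets $\{p_k,p_k+1\}\cup I_k$. To each $j\ge1$ we attach a vector $w_j\in\Z^d$ and a trigonometric polynomial $B_j$ on $\T$.
\begin{itemize}
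\item If $j\in\{p_k,p_k+1\}$, let $w_j=0$ and $B_j=1$.
\item If $j=p_k+1+i\in I_k$ with $1\le i\le k$, let $w_j=v_{p_{k+1}}$ and $J_j=[\frac{i-1}k,\frac ik)$. Let $B_j$ be given by Lemma \ref{l:cutoff} for the arc $J_j$ and $N=N_j$.
\end{itemize}
Put $\gamma_j=w_j\cdot\omega$. This number is either $0$ or $\beta_l$ for some $l>j$. In both cases $B_j$ has integral $1$ and degree less than $N_j$, and
\begin{equation}\label{e:B}
0\le B_j\le2j,\qquad|B_j'|\le4\pi jN_j,\qquad0\le\gamma_j\le\beta_j^5.
\end{equation}
By Lemma \ref{l:sizes}(ii),
\begin{equation}\label{e:slow}
N_j\gamma_j\le\beta_j^4\le\beta_j/2.
\end{equation}

Define trigonometric polynomials on $\T^d$ by
\[
g_j(x)=A_jB_j(w_j\cdot x)\sin(2\pi v_j\cdot x)\quad\text{and}\quad f_j(x)=\frac{d}{du}\Big|_{u=0}g_j(x+u\omega).
\]
By \eqref{e:B} and \eqref{e:slow},
\begin{equation}\label{e:fj}
\|f_j\|_\infty\le A_j(4\pi jN_j\gamma_j+4\pi j\beta_j)\le6\pi jA_j\beta_j\le20j^2\beta_{j-1}.
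\end{equation}
By Lemma \ref{l:sizes}(i), the last bound decreases by a factor of at least $2$ when $j$ increases by $1$. So
\begin{equation}\label{e:tail}
\sum_{i\ge j}\|f_i\|_\infty\le40j^2\beta_{j-1}.
\end{equation}
Each $f_j$ has integral zero. Hence
\begin{equation}\label{e:deff}
f=1+\sum_{j\ge1}f_j
\end{equation}
is continuous, satisfies $|f-1|\le40\beta_0$, and satisfies \eqref{e:f}. Let $S$ and $T$ be associated with this $f$ as in Section \ref{s:flows}. Integrating \eqref{e:deff} term by term, we obtain
\begin{equation}\label{e:S}
S(x,s)-s=\sum_{j\ge1}D_j(x,s),\qquad D_j(x,s)=g_j(x+s\omega)-g_j(x).
\end{equation}
Here $|D_j(x,s)|\le|s|\,\|f_j\|_\infty$, so for fixed $s$ the series converges uniformly in $x$.

\subsection{Mixing of $T$}

The hypothesis of Lemma \ref{l:mix} can be checked on one Fourier coefficient at each time.

\begin{proposition}\label{p:mix}
The homeomorphism $T$ is topologically mixing.
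\end{proposition}

\begin{proof}
Every frequency of $g_i$ has the form $v=\pm v_i+lw_i$ with $|l|<N_i$. By \eqref{e:slow}, such a vector satisfies
\[
\beta_i/2\le\pm\,v\cdot\omega\le3\beta_i/2.
\]
The intervals $[\beta_i/2,3\beta_i/2]$ are pairwise disjoint. So $v_j=\pm v_i+lw_i$ with $|l|<N_i$ is possible only if $i=j$, the sign is $+$, and $lw_j=0$. Since $B_j$ has integral $1$, and is constant when $w_j=0$, we get
\[
|\widehat{g_j}(v_j)|=A_j/2\quad\text{and}\quad\widehat{g_i}(v_j)=0\ \text{ for }i\neq j.
\]
Taking the Fourier coefficient of \eqref{e:S} at $v_j$, we find
\[
\int_{\T^d}|S(x,s)-s|\,dx\ge\frac{A_j}2\,|e^{2\pi\mathrm is\beta_j}-1|=A_j|\sin(\pi s\beta_j)|.
\]
Suppose that $1/(2\beta_{j-1})\le s\le1/(2\beta_j)$. Then $\sin(\pi s\beta_j)\ge2s\beta_j$, and the right side is at least $2sj\beta_{j-1}\ge j$. Every large $s$ lies in such an interval, with $j\to\infty$ as $s\to\infty$. So Lemma \ref{l:mix} applies.
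\end{proof}

\subsection{Strict ergodicity of $T$}

We next describe $S(x,n_j)$ up to a uniformly small error. This description gives strict ergodicity here, and universal rigidity in the next section. Put $a_j=2A_j\sin(\pi n_j\beta_j)$. Since $0<n_j\beta_j\le1/2$ and $\beta_{j-1}n_j\ge1$,
\begin{equation}\label{e:a}
4j\le4j\beta_{j-1}n_j\le a_j\le2\pi j\beta_{j-1}n_j.
\end{equation}

\begin{lemma}\label{l:nj}
The numbers
\[
R_j=\sup_{x\in\T^d}\bigl|S(x,n_j)-n_j-a_jB_j(w_j\cdot x)\cos(2\pi v_j\cdot x+\pi n_j\beta_j)\bigr|
\]
tend to $0$ as $j\to\infty$.
\end{lemma}

\begin{proof}
We estimate the terms $D_i(x,n_j)$ of \eqref{e:S} in three cases.

{\bf Case 1:} $i<j$. By Lemma \ref{l:sizes}(iii), both $\|n_j\beta_i\|$ and $\|n_j\gamma_i\|$ are at most $\beta_{j-1}^3$. By \eqref{e:B} and Lemma \ref{l:sizes}(ii),
\[
\begin{aligned}
|D_i(x,n_j)|&\le A_i\bigl(\|B_i'\|_\infty\|n_j\gamma_i\|+2\pi\|B_i\|_\infty\|n_j\beta_i\|\bigr)\\
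&\le8\pi\,iA_i\,N_i\,\beta_{j-1}^3\le8\pi\beta_i^{-2}\beta_{j-1}^3\le8\pi\beta_{j-1}.
\end{aligned}
\]

{\bf Case 2:} $i>j$. By \eqref{e:tail} and Lemma \ref{l:sizes}(iii),
\[
\sum_{i>j}|D_i(x,n_j)|\le40(j+1)^2\beta_jn_j\le40(j+1)^2\beta_{j-1}^4.
\]

{\bf Case 3:} $i=j$. In $D_j(x,n_j)$, replace $B_j(w_j\cdot x+n_j\gamma_j)$ by $B_j(w_j\cdot x)$. By \eqref{e:B} and Lemma \ref{l:sizes}(ii), the error is at most
\[
A_j\|B_j'\|_\infty n_j\gamma_j\le4\pi\,jA_j\,N_j\,n_j\,\beta_j^5\le4\pi\beta_j^2.
\]
The resulting expression is
\[
A_jB_j(w_j\cdot x)\bigl(\sin(2\pi v_j\cdot x+2\pi n_j\beta_j)-\sin(2\pi v_j\cdot x)\bigr)=a_jB_j(w_j\cdot x)\cos(2\pi v_j\cdot x+\pi n_j\beta_j).
\]

Adding the three estimates gives $R_j\le8\pi j\beta_{j-1}+40(j+1)^2\beta_{j-1}^4+4\pi\beta_j^2$. This tends to $0$ by Lemma \ref{l:sizes}(i).
\end{proof}

\begin{proposition}\label{p:erg}
The homeomorphism $T$ is strictly ergodic.
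\end{proposition}

\begin{proof}
We apply Lemma \ref{l:erg} with $s_k=n_{p_k}$. By (A2), $\|s_k\omega\|\to0$. Let $\lambda\in\Z\setminus\{0\}$ and $j=p_k$. Then $B_j=1$. Since $v_j\neq0$, the map $x\mapsto v_j\cdot x$ takes Haar measure on $\T^d$ to Haar measure on $\T$. So
\[
\left|\int_{\T^d}e^{2\pi\mathrm i\lambda S(x,n_j)}\,dx\right|\le\left|\int_0^1e^{2\pi\mathrm i\lambda a_j\cos2\pi\theta}\,d\theta\right|+2\pi|\lambda|R_j.
\]
The distribution of $\cos2\pi\theta$ is absolutely continuous, and $a_j\to\infty$ by \eqref{e:a}. Hence the first term on the right tends to $0$ by the Riemann--Lebesgue lemma. The second tends to $0$ by Lemma \ref{l:nj}.
\end{proof}

\section{Mixing systems without asymptotic pairs of measures}\label{s:final}

It remains to prove that $T$ is universally rigid and to find admissible sequences. The disjointness of the arcs $J_j$, $j\in I_k$, is used only in the following proposition.

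\begin{proposition}\label{p:rigid}
For every admissible sequence, the homeomorphism $T$ constructed in Section \ref{s:data} is universally rigid.
\end{proposition}

\begin{proof}
Fix $k\ge1$. The $k$ sets
\[
E_j=\{x\in\T^d:v_{p_{k+1}}\cdot x\in J_j\},\qquad j\in I_k,
\]
are pairwise disjoint. Let $j\in I_k$ and $x\notin E_j$. Then $w_j\cdot x\notin J_j$. By \eqref{e:a}, Lemma \ref{l:cutoff}(iii), the definition of $N_j$ and the inequality $k\le j$,
\[
0\le a_jB_j(w_j\cdot x)\le2\pi j\beta_{j-1}n_j\cdot\frac{4k^2}{j^4\beta_{j-1}n_j}\le\frac{8\pi}j.
\]
So $|S(x,n_j)-n_j|\le R_j+8\pi/j$. By \eqref{e:return} and (A2),
\[
\rho(T^{n_j}x,x)\le\delta_k:=\max_{i\in I_k}\left(\beta_{i-1}^3+2|\omega|\Bigl(R_i+\frac{8\pi}i\Bigr)\right).
\]
Lemma \ref{l:nj} gives $\delta_k\to0$. Also $n_j\ge1/\beta_{j-1}\ge j\ge k$ for $j\in I_k$. So Lemma \ref{l:disjoint} applies.
\end{proof}

For a continuous reparametrization, the admissible sequence can be chosen one term at a time.

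\begin{proof}[Proof of Theorem \ref{t:cont} and Corollary \ref{c:T2}]
Choose $0<\beta_0\le10^{-3}$ with $40\beta_0<\epsilon$. Suppose that $(v_l,n_l)$ has been chosen for $1\le l<j$. The point $0$ is recurrent under the translation of $\T^{d+j-1}$ by $(\omega,\beta_1,\dots,\beta_{j-1})$. So there is an integer $n_j\ge1/\beta_{j-1}$ satisfying (A2). Since $d\ge2$ and the coordinates of $\omega$ are rationally independent, the group $\{v\cdot\omega:v\in\Z^d\}$ is dense in $\R$. So there is $v_j\in\Z^d$ with $0<v_j\cdot\omega\le n_j^{-5}$.

The resulting sequence is admissible, and the function \eqref{e:deff} satisfies $|f-1|<\epsilon$. Theorem \ref{t:cont} follows from Propositions \ref{p:mix}, \ref{p:erg} and \ref{p:rigid}. Taking $d=2$ and using Lemma \ref{l:rec} gives Corollary \ref{c:T2}.
\end{proof}

For analyticity, the frequencies of $f_j$ must be small compared with $\log(1/\beta_{j-1})$. We arrange this by choosing $\omega$ together with the admissible sequence. Consecutive terms use different coordinates, as in \cite{Fay,Yoc}, and one further coordinate supplies the cutoffs.

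\begin{proposition}\label{p:analytic}
Let $d\ge4$ and $\beta_0=2^{-10}$. There are $\omega\in\R^d$ with rationally independent coordinates and an admissible sequence for $(\omega,\beta_0)$ such that the function \eqref{e:deff} extends to an entire function on $\mathbb C^d$.
\end{proposition}

\begin{proof}
Put $q_0=2^{10}$ and $q_j=2^{q_{j-1}^3}$ for $j\ge1$. Then $q_{j-1}$ divides $q_j$, and
\begin{equation}\label{e:q}
q_j\ge2q_{j-1}^6,\qquad\sum_{i\ge j}\frac1{q_i}\le\frac2{q_j}.
\end{equation}
Define $c:\N\to\{1,\dots,d-1\}$ as follows. If $j=p_k$ for some $k$, let $c(j)=d-1$. Otherwise let $c(j)$ be the element of $\{1,\dots,d-2\}$ congruent to $j$ modulo $d-2$. Every value is taken infinitely often. Since $d-2\ge2$, we have $c(j)\neq c(j-1)$ for all $j\ge2$. Let
\[
\omega=(\alpha_1,\dots,\alpha_{d-1},1),\qquad\alpha_b=\sum_{j:\,c(j)=b}\frac1{q_j}.
\]

{\bf Step 1: rational independence.} Suppose that $u\cdot\omega=0$ with $u\in\Z^d\setminus\{0\}$. Then $u_b\neq0$ for some $b\le d-1$. For $j$ with $c(j)=b$, \eqref{e:q} gives
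\[
q_{j-1}\,u\cdot\omega\equiv\frac{q_{j-1}}{q_j}(u_b+\eta_j)\pmod1,\qquad\text{where }|\eta_j|\le\frac{2|u|_1q_j}{q_{j+1}}.
\]
For large such $j$, the right side is nonzero and has absolute value less than $1$. This is a contradiction.

{\bf Step 2: the admissible sequence.} For $j\ge1$, let $r_j=q_i$, where $i$ is the largest index with $1\le i<j$ and $c(i)=c(j)$. If there is no such index, let $r_j=1$. Then $r_j\le q_{j-1}$ for $j\ge1$, and $r_j\le q_{j-2}$ for $j\ge2$. The number
\[
m_j=r_j\sum_{i<j:\,c(i)=c(j)}\frac1{q_i}
\]
is an integer in $[0,r_j]$. Writing $\mathbf e_1,\dots,\mathbf e_d$ for the standard basis, put
\[
v_j=r_j\mathbf e_{c(j)}-m_j\mathbf e_d\quad\text{and}\quad n_j=q_{j-1}.
\]
Then $|v_j|_1\le2r_j$, and by \eqref{e:q},
\begin{equation}\label{e:beta}
\frac{r_j}{q_j}\le\beta_j=r_j\sum_{i\ge j:\,c(i)=c(j)}\frac1{q_i}\le\frac{2r_j}{q_j}.
\end{equation}
Together with $\beta_0=1/q_0$, this gives $n_j\beta_{j-1}\ge1$ and $0<\beta_j\le2q_{j-1}/q_j\le n_j^{-5}$. So (A1) holds.

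Since $q_i$ divides $n_j$ for $i<j$, we have $\|n_j\omega\|\le2q_{j-1}/q_j$. For $1\le l<j$, the number $n_j\beta_l$ is congruent to $r_ln_j\alpha_{c(l)}$ modulo $1$, so $\|n_j\beta_l\|\le r_l\|n_j\omega\|\le2q_{j-1}^2/q_j$. Both bounds are at most $q_{j-1}^{-3}\le\beta_{j-1}^3$. So (A2) holds.

{\bf Step 3: analyticity.} Let $j\ge3$ and write $Q=q_{j-2}$, so that $q_{j-1}=2^{Q^3}$. We have $|v_j|_1\le2Q$. We also have $|w_j|_1\le2Q$. Indeed, either $w_j=0$, or $j\in I_k$ and $w_j=v_{p_{k+1}}$ for some $k$. In the second case $r_{p_{k+1}}=q_{p_k}$ and $p_k\le j-2$.

By \eqref{e:beta} and Lemma \ref{l:sizes}(ii),
\[
\beta_{j-1}\le2Q\,2^{-Q^3}\quad\text{and}\quad N_j\le2j^4\beta_{j-1}q_{j-1}\le4j^4Q.
\]
Hence $f_j$ has at most $4N_j\le16j^4Q$ frequencies. Each of them has $\ell^1$-norm at most $2Q+2QN_j\le10j^4Q^2$. By \eqref{e:fj}, each Fourier coefficient of $f_j$ has absolute value at most $40j^2Q\,2^{-Q^3}$. Thus for $z\in\mathbb C^d$ with $|\operatorname{Im}z|\le L$,
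\[
|f_j(z)|\le640\,j^6Q^2\,2^{-Q^3}\exp(20\pi Lj^4Q^2).
\]
Since $Q\ge2^j$, for each fixed $L$ the right side is at most $2^{-j}$ for all large $j$. So the series \eqref{e:deff} converges locally uniformly on $\mathbb C^d$.
\end{proof}

We can now complete the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $\omega$ and the admissible sequence from Proposition \ref{p:analytic}, and define $f$ by \eqref{e:deff}. The vector field $\omega/f$ on $\T^d$ is real-analytic, so its time-one map $T$ is a real-analytic diffeomorphism. It is topologically mixing by Proposition \ref{p:mix} and strictly ergodic by Proposition \ref{p:erg}. It is universally rigid by Proposition \ref{p:rigid}. By Lemma \ref{l:rec}, no two distinct measures form an asymptotic pair for $T_*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} W. Bauer and K. Sigmund, \emph{Topological dynamics of transformations induced on the space of probability measures}, Monatsh. Math. {\bf 79} (1975), 81--92.

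\bibitem{BHR} F. Blanchard, B. Host and S. Ruette, \emph{Asymptotic pairs in positive-entropy systems}, Ergodic Theory Dynam. Systems {\bf 22} (2002), 671--686.

\bibitem{BKO} J. P. Boro\'nski, J. Kupka and P. Oprocha, \emph{A mixing completely scrambled system exists}, Ergodic Theory Dynam. Systems {\bf 39} (2019), 62--73.

\bibitem{DL} T. Downarowicz and Y. Lacroix, \emph{Topological entropy zero and asymptotic pairs}, Israel J. Math. {\bf 189} (2012), 323--336.

\bibitem{Fay} B. Fayad, \emph{Analytic mixing reparametrizations of irrational flows}, Ergodic Theory Dynam. Systems {\bf 22} (2002), 437--468.

\bibitem{GM} S. Glasner and D. Maon, \emph{Rigidity in topological dynamics}, Ergodic Theory Dynam. Systems {\bf 9} (1989), 309--320.

\bibitem{Leh} E. Lehrer, \emph{Topological mixing and uniquely ergodic systems}, Israel J. Math. {\bf 57} (1987), 239--255.

\bibitem{Rat} M. Ratner, \emph{Raghunathan's topological conjecture and distributions of unipotent flows}, Duke Math. J. {\bf 63} (1991), 235--280.

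\bibitem{Yoc} J.-C. Yoccoz, \emph{Petits diviseurs en dimension 1}, Ast\'erisque {\bf 231} (1995).

\bibitem{ZZ} S. Zhang and X. Zhou, \emph{Uniformly positive entropy and mixing in minimal systems}, preprint (2026), arXiv:2611.24665.

\end{thebibliography}

\end{document}
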